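\documentclass[10pt,oneside,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\newcommand\C{{\mathbb C}}
\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\newcommand\g{{\mathfrak g}}
\newcommand\fa{{\mathfrak a}}
\newcommand\fc{{\mathfrak c}}
\newcommand\fh{{\mathfrak h}}
\newcommand\fk{{\mathfrak k}}
\newcommand\fn{{\mathfrak n}}
\newcommand\fq{{\mathfrak q}}
\newcommand\fr{{\mathfrak r}}
\newcommand\ad{{\rm ad}}
\newcommand\Ad{{\rm Ad}}
\newcommand\db{\bar\partial}
\newcommand\cL{{\mathcal L}}

\begin{document}

\title[On the Dolbeault cohomology of solvmanifolds]
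{On the Dolbeault cohomology of solvmanifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Console, Fino and Kasuya showed that the Dolbeault cohomology of a complex
solvmanifold with holomorphic Mostow bundle is computed by a finite dimensional
complex and that, on a finite covering, it is the Dolbeault cohomology of a
modified Lie algebra. We give a short proof of both results, in the setting of
their paper. After averaging along the fibres, everything follows from Cartan's
formula applied to one Fourier mode at a time. The finite covering and the
modified Lie algebra come from a single $\Q$-linear projection. The same argument
gives the corresponding results for de Rham cohomology.
\end{abstract}

\maketitle

\section{Introduction}

Let $M=\Gamma\backslash G$ be a \emph{solvmanifold}: $G$ is a connected, simply
connected solvable Lie group, with Lie algebra $\g$, and $\Gamma$ is a lattice.
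Left-invariant forms descend to $M$. They compute its de Rham cohomology when $G$
is nilpotent \cite{Nomizu} or completely solvable \cite{Hattori}, and also when
$\Ad(\Gamma)$ and $\Ad(G)$ have the same Zariski closure \cite{Mostow}. For an
arbitrary solvmanifold two methods are available.

\begin{enumerate}
\item Guan \cite{Guan} and Console and Fino \cite{CF} pass to a finite covering
and modify the group. Their modification is a variant, due to Witte \cite{Witte},
of the nilshadow of Auslander and Tolimieri \cite{AT}.
\item Kasuya \cite{Kas,KDD} keeps the group and multiplies invariant forms by
characters of the semisimple part $\Ad_s$ of the adjoint representation.
\end{enumerate}

Now let $J$ be a left-invariant complex structure on $G$. Following \cite{CFK},
we say that $M$ has \emph{good Dolbeault cohomology} if
$H^{*,*}_{\db}(M)\cong H^{*,*}_{\db}(\g,J)$. For nilpotent $G$ this holds when $J$
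is bi-invariant \cite{Sakane}, nilpotent \cite{CFGU}, abelian or rational
\cite{CF0}. A recent preprint of Hasegawa, Sillari and Tomassini \cite{HST} gives
a proof for all $J$; our theorems do not depend on it. For solvable $G$ the
property can fail, and Kasuya found finite dimensional substitutes for certain
semidirect products \cite{Kas1} and for complex Lie groups \cite{KDD}.

Console, Fino and Kasuya \cite{CFK} extended both methods to Dolbeault
cohomology. They assume that the Mostow bundle of $M$ is holomorphic, that its
fibre has good Dolbeault cohomology (Condition \ref{cond} below), and that $J$
commutes with $\Ad_s$. Their main results are the following.

\begin{itemize}
\item An explicit finite dimensional differential bigraded algebra (DBA)
$B_\Gamma$ computes $H^{*,*}_{\db}(M)$ \cite[Theorem 5.2]{CFK}.
\item There are a finite index subgroup $\tilde\Gamma\subset\Gamma$ and a real Lie
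algebra $\breve\g$, with a complex structure, whose Dolbeault cohomology is that
of $\tilde\Gamma\backslash G$. Complete solvability and abelianity of the complex
structure are inherited \cite[Theorem 6.4]{CFK}.
\end{itemize}

The purpose of this paper is to give a simpler proof of these results
(Theorems \ref{finite} and \ref{main}). The proof in \cite{CFK} computes the
cohomology of flat bundles on the base torus and compares two spectral sequences.
It then splits an algebraic torus and twists the Lie algebra twice, the second
time to recover a real form. We replace all this by three steps.

\begin{enumerate}
\item Forms with zero mean along the fibres carry no cohomology
(Proposition \ref{fibre}).
\item The other forms have Fourier expansions on the base. Cartan's formula
contracts every term whose frequency differs from its weight
(Lemma \ref{cartan}). The terms that remain form $B_\Gamma$.
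\item The differential of $\breve\g$ is given by one formula, which is visibly
real. The same lemma reduces its Dolbeault complex to $B_{\tilde\Gamma}$.
\end{enumerate}

The complex $B_\Gamma$ and the idea of the modification belong to the papers
cited above, and our tools are classical. Averaging is used in
\cite{Belgun,CF0,CFK}, and the filtration in the first step is Borel's
\cite{Borel}; see \cite{ACCM} for a recent use of both. The vanishing of
cohomology in non-zero weights goes back to Dixmier \cite{Dixmier}, and Kasuya
\cite{KDD} uses a form of it after his spectral sequence comparison. Our point is
to apply the homotopy behind this vanishing directly to the Fourier modes, with a
uniform bound.

One hypothesis needs a comment. The commutation of $J$ with $\Ad_s$ on all of
$\g$ is the standing assumption announced at the start of \cite[Section 5]{CFK},
and the proofs there use it. It is not repeated in the statements, being regarded
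as a consequence of \cite[Condition 4.2]{CFK}. That condition, however, gives it
only on the nilradical (Example \ref{naka2}), so we state it explicitly. It is not
needed for Theorem \ref{finite}. In Section \ref{comm} we remove it from
Theorem \ref{main} in the completely solvable and abelian cases, and we show that
in general the modification gives wrong Hodge numbers without it.

\section{Preliminaries}

\subsection{The Mostow bundle and its characters}
Let $N$ be the nilradical of $G$ and $\fn$ its Lie algebra. We identify $G/N$ with
$\fa=\g/\fn$. By a theorem of Mostow \cite[Chapter III]{Rag}, $\Gamma\cap N$ is a
lattice in $N$ and the image $\Delta$ of $\Gamma$ is a lattice in $\fa$. This
gives the \emph{Mostow bundle}
\[
F=(\Gamma\cap N)\backslash N\longrightarrow M\stackrel{p}{\longrightarrow}
T=\fa/\Delta ,
\]
whose fibres are the orbits of the right action of $N$.

Put $\Lambda=\bigwedge\g_\C^*$, so that the algebra of complex forms on $M$ is
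$A(M)=C^\infty(M)\otimes\Lambda$. An element $\lambda\in\fa_\C^*$ is a closed
invariant $1$-form. It defines a character $e^\lambda$ of $G$ with
$de^\lambda=e^\lambda\lambda$.

Suppose that $J\fn=\fn$. Then $\fa$ is a complex vector space. Let
$V\subset\fa_\C^*$ be the space of $(0,1)$-forms, and let $\lambda''\in V$ denote
the $(0,1)$-part of $\lambda$. The map $\xi\mapsto\xi-\bar\xi$ is a real
isomorphism of $V$ onto $\sqrt{-1}\,\fa^*$. Hence the unitary characters of $\fa$
are the functions
\[
\chi_\xi=e^{\xi-\bar\xi}\quad(\xi\in V),\qquad\text{and}\qquad
\db\chi_\xi=\chi_\xi\,\xi
\]
(compare \cite[Lemma 2.2]{Kas1}). The characters of $T$ correspond to the lattice
\[
L=\{\xi\in V\ \vert\ \chi_\xi\vert_\Gamma=1\}.
\]

\subsection{Weights and $\Ad_s$}
We use two standard facts \cite{Bourbaki}. First, a finite dimensional complex
representation of a nilpotent Lie algebra is the direct sum of its generalized
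weight spaces. The weights are linear forms, and they add under equivariant
bilinear maps. Second, a Cartan subalgebra is nilpotent, equals its own zero
weight space, and maps onto every abelian quotient.

Fix a Cartan subalgebra $\fc\subset\g$, with connected subgroup $C$, so that
$G=CN$. The weights of $\fc$ on $\g_\C$ vanish on $\fc\cap\fn$, so they belong to
$\fa_\C^*$. We have
\[
\g_\C=\bigoplus_\lambda\g_\lambda,\qquad
[\g_\lambda,\g_\mu]\subset\g_{\lambda+\mu},\qquad
\overline{\g_\lambda}=\g_{\bar\lambda},\qquad \g_0=\fc_\C,
\]
and $\g_\lambda\subset\fn_\C$ for $\lambda\ne0$. The representation $\Ad_s$ of $G$
acts on $\g_\lambda$ by $e^\lambda$. These are the group $C$ and the
representation $\Ad_s$ of \cite{CFK}. Thus $J$ commutes with $\Ad_s$ exactly when
it preserves every $\g_\lambda$.

Giving $\g_\lambda^*$ the degree $\lambda$, we get an algebra grading
$\Lambda=\bigoplus\Lambda_\lambda$. It is preserved by $d$, and
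$\fa_\C^*\subset\Lambda_0$.

\section{Modified solvable Lie algebras}

\begin{definition}
Let $W\subset\fa_\C^*$ be the additive group generated by the weights. Let
$\theta:W\to\fa_\C^*$ be additive, with
$\theta(\bar\lambda)=\overline{\theta(\lambda)}$. We set
\[
d^\theta\omega=d\omega+\theta(\lambda)\wedge\omega
\qquad(\omega\in\Lambda_\lambda).
\]
\end{definition}

\begin{lemma}\label{modif}
The operator $d^\theta$ is the differential of a real solvable Lie algebra
$\g^\theta$ on the vector space $\g$.
\begin{enumerate}
\item If $\g$ is completely solvable, so is $\g^\theta$.
\item If $J\fn=\fn$ and $J$ commutes with $\Ad_s$, then $J$ is integrable on
$\g^\theta$, with Dolbeault operator $\db^\theta=\db+\theta(\lambda)''\wedge$ on
$\Lambda_\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
The two properties of $\theta$ say that $d^\theta$ is a real derivation. It
preserves $\Lambda_\lambda$, and its square is zero there because
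$\theta(\lambda)$ is closed. So it defines a real Lie bracket, namely
\[
[X,Y]^\theta=[X,Y]-\theta(\mu)(X)\,Y+\theta(\lambda)(Y)\,X
\qquad(X\in\g_\lambda,\ Y\in\g_\mu).
\]
This bracket takes values in $\fn_\C$ and is unchanged on $\fn_\C$. Hence
$\g^\theta$ is solvable and, by Lie's theorem, the eigenvalues of $[X,\cdot]^\theta$
depend only on $X$ modulo $\fn$. For $X\in\fc$ they are the numbers
$(\mu-\theta(\mu))(X)$. If $\mu$ is real, so is $\theta(\mu)$, and (1) follows.

In (2) each $\Lambda_\lambda$ is bigraded. The formula for $d^\theta$ then shows
that it has only components of bidegrees $(1,0)$ and $(0,1)$, the second being the
one stated.
\end{proof}

\section{Holomorphic Mostow fibrations}

We work under the following condition. Its first part is
\cite[Condition 4.2]{CFK}.

\begin{condition}\label{cond}
We have $J\fn=\fn$, and $\Ad_c$ commutes with $J$ on $\fn$ for all $c\in C$.
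Moreover $H^{*,*}_{\db}(F)\cong H^{*,*}_{\db}(\fn,J)$.
\end{condition}

\begin{prop}\label{fibre}
Under Condition \ref{cond}, the inclusion $C^\infty(T)\otimes\Lambda\subset A(M)$
induces an isomorphism in Dolbeault cohomology.
\end{prop}

\begin{proof}
Each fibre has a unique $N$-invariant probability measure. Since $N$ is normal,
right translations by $G$ permute these measures. So the fibrewise mean
$C^\infty(M)\to C^\infty(T)$ commutes with left-invariant vector fields. Applied
to coefficients, it is a projection of $A(M)$ onto $C^\infty(T)\otimes\Lambda$
that commutes with $\db$. We must show that its kernel $K$ is acyclic. The same
projection on $F$ gives $A(F)=\bigwedge\fn_\C^*\oplus K(F)$, and $K(F)$ is acyclic
by Condition \ref{cond} and a dimension count.

Choose a $J$-invariant complement of $\fn$ in $\g$. Then
$K=\bigwedge\fa_\C^*\otimes K_v$, where $K_v$ consists of the smooth families of
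forms of zero mean on the fibres. Let $\db_v$ be the Dolbeault operator of the
fibres.

We claim that $(K_v,\db_v)$ is acyclic. As $\db_v$ is $C^\infty(T)$-linear, a
partition of unity allows us to work over an open set $U\subset T$ on which the
submersion $C\to T$ has a section $s$. Consider the trivialization
\[
U\times F\longrightarrow p^{-1}(U),\qquad
(t,(\Gamma\cap N)n)\longmapsto\Gamma\, n\,s(t).
\]
On each fibre its differential, in invariant frames, is $\Ad_{s(t)}^{-1}$. It is
therefore holomorphic on the fibres and compatible with the mean. A closed element
of $K_v$ becomes a smooth family $u_t$ of closed, hence exact, elements of $K(F)$.
Let $\mathcal G$ be the Green operator of a Hermitian metric on $F$. Then
$\db^*\mathcal G u_t$ is a primitive of $u_t$. It is smooth in $t$, because
$\db^*\mathcal G$ is a fixed continuous operator on $A(F)$. Subtracting its mean
proves the claim.

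For $x\in\bigwedge^r\fa_\C^*$ and $u\in K_v$ we have
\[
\db(x\wedge u)=(-1)^r x\wedge\db_v u+(\text{terms of degree}>r\text{ in }\fa_\C^*).
\]
So the part of lowest degree in $\fa_\C^*$ of a closed form in $K$ is
$\db_v$-closed. By the claim we can remove it by subtracting an element of
$\db K$, which raises the lowest degree. After finitely many steps nothing is
left.
\end{proof}

\section{Dolbeault cohomology}\label{dolb}

Suppose that $J\fn=\fn$. Let $\fh\subset\g^{0,1}$ be a nilpotent subalgebra that
maps onto $\fa^{0,1}$, for instance a Cartan subalgebra of $\g^{0,1}$. For
$Z\in\fh$ put
\[
\cL_Z=\db\,\iota_Z+\iota_Z\db:\Lambda\longrightarrow\Lambda .
\]
This derivation commutes with $\db$. Evaluating it on $1$-forms, we see that
$\cL$ is the representation induced by the adjoint action of $\fh$ on
$\g^{0,1}\oplus(\g_\C/\g^{0,1})$. In particular $\cL_Z$ is nilpotent for
$Z\in\fh\cap\fn_\C$, so the weights belong to $V$. We obtain a finite algebra
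grading
\[
\Lambda=\bigoplus_{\nu\in V}\Lambda(\nu),\qquad
\cL_Z+\nu(Z)\ \text{ nilpotent on }\Lambda(\nu)\text{ for all }Z\in\fh .
\]
Each $\Lambda(\nu)$ is bigraded and stable under $\db$. Since $\fh$ and $V$ have
weight zero, it is also stable under $\iota_Z$ for $Z\in\fh$ and under
\[
\db_\xi=\db+\xi\wedge\qquad(\xi\in V).
\]
Note that $\db_\xi^2=0$ and $\db(\chi_\xi\omega)=\chi_\xi\,\db_\xi\omega$. Fix
norms on $V$ and $\Lambda$.

\begin{lemma}\label{cartan}
If $\xi\neq\nu$, there is an operator $k_{\xi,\nu}$ on $\Lambda(\nu)$, of bidegree
$(0,-1)$, with $\db_\xi k_{\xi,\nu}+k_{\xi,\nu}\db_\xi=1$. For every $\epsilon>0$
these operators are uniformly bounded for $|\xi-\nu|\ge\epsilon$.
\end{lemma}

\begin{proof}
In a fixed basis of $\fh$, choose the vector $Z$ for which $z=(\xi-\nu)(Z)$ has
the largest modulus. Then $|z|\ge c\,|\xi-\nu|$ for a constant $c>0$. On
$\Lambda(\nu)$ we have
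\[
\db_\xi\iota_Z+\iota_Z\db_\xi=\cL_Z+\xi(Z)=z+R_Z,
\]
where $R_Z=\cL_Z+\nu(Z)$ is nilpotent. The left-hand side commutes with
$\db_\xi$, so we can take
\[
k_{\xi,\nu}=\iota_Z(z+R_Z)^{-1}=\iota_Z\sum_{j\ge0}(-R_Z)^jz^{-j-1}.
\]
The sum is finite and only finitely many $R_Z$ occur, which gives the bound.
\end{proof}

Consider the finite dimensional sub-DBA
\[
B_\Gamma=\bigoplus_{\nu\in L}\chi_\nu\,\Lambda(\nu)\ \subset\ A(M).
\]

\begin{theorem}\label{finite}
Under Condition \ref{cond}, the inclusion $B_\Gamma\subset A(M)$ induces an
isomorphism in Dolbeault cohomology.
\end{theorem}

\begin{proof}
By Proposition \ref{fibre} we may replace $A(M)$ by $C^\infty(T)\otimes\Lambda$.
Its elements are the Fourier series
\[
\sum_{\xi\in L}\sum_\nu\chi_\xi\,\omega_{\xi,\nu},\qquad
\omega_{\xi,\nu}\in\Lambda(\nu),
\]
with rapidly decreasing coefficients, and $\db$ acts on $\omega_{\xi,\nu}$ by
$\db_\xi$. The terms with $\xi=\nu$ form $B_\Gamma$. The terms with $\xi\ne\nu$
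form a complementary subcomplex. As $L$ is a lattice and there are finitely many
weights, the non-zero distances $|\xi-\nu|$ are bounded below. By
Lemma \ref{cartan}, applying $k_{\xi,\nu}$ term by term preserves rapid decrease.
This contracts the complementary subcomplex.
\end{proof}

When $J$ commutes with $\Ad_s$, it preserves $\fc$, and we take $\fh=\fc^{0,1}$.
For $Z\in\fh$ the only eigenvalue of $\ad_Z$ on $\g_\lambda$ is
$\lambda(Z)=\lambda''(Z)$. Therefore
\begin{equation}\label{coarse}
\Lambda(\nu)=\bigoplus_{\lambda''=\nu}\Lambda_\lambda .
\end{equation}
Choose a basis of $\g^{1,0}$ made of vectors $X_i\in\fc^{1,0}$ and of a basis
$Y_j\in\g_{\lambda_j}$ of $\fn^{1,0}$. Let $x_i,y_j$ be the dual basis and put
$\alpha_j=e^{\lambda_j}$. The unitary characters $\beta_j,\gamma_j$ for which
$\alpha_j\beta_j^{-1}$ and $\bar\alpha_j\gamma_j^{-1}$ are holomorphic are
$\chi_{\lambda_j''}$ and $\chi_{(\bar\lambda_j)''}$. So \eqref{coarse} gives
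\[
B_\Gamma=\bigwedge\langle x_i,\bar x_i\rangle\otimes{\rm span}\left\langle
\beta_I\gamma_{I'}\,y_I\wedge\bar y_{I'}\ \Big\vert\
(\beta_I\gamma_{I'})\vert_\Gamma=1\right\rangle ,
\]
which is the DBA of \cite[Theorem 5.2]{CFK}.

\begin{rem}
The proofs of Proposition \ref{fibre} and Theorem \ref{finite} use only that $N$
is a connected nilpotent normal subgroup containing $[G,G]$, that $\Gamma\cap N$
is a lattice in $N$, and that $G=CN$. They therefore apply to the semidirect
products of \cite[Theorem 5.5]{CFK}, with $C=\C^n$.
\end{rem}

\section{Dolbeault cohomology and modifications}

\subsection{The modified Lie algebra}
Suppose that Condition \ref{cond} holds and that $J$ commutes with $\Ad_s$. Let
$\Q L\subset V$ be the rational span of $L$. Choose a $\Q$-linear projection
$\pi:V\to\Q L$ and put
\[
\theta(\lambda)=\pi(\lambda'')+\overline{\pi\big((\bar\lambda)''\big)},
\qquad\breve\g=\g^\theta .
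\]
The map $\theta$ is additive, it commutes with conjugation, and
$\theta(\lambda)''=\pi(\lambda'')$. By Lemma \ref{modif}, $\breve\g$ is a real
solvable Lie algebra on which $J$ is integrable.

Next choose an integer $m\ge1$ such that $\frac1mL$ contains the finitely many
$\nu\in\Q L$ with $\Lambda(\nu)\ne0$. Let $\tilde\Gamma\subset\Gamma$ be the
inverse image of $m\Delta$. It has finite index, and its lattice of characters is
$\tilde L=\frac1mL$. Since $\tilde\Gamma\cap N=\Gamma\cap N$, it satisfies
Condition \ref{cond}.

\begin{theorem}\label{main}
Suppose that Condition \ref{cond} holds and that $J$ commutes with $\Ad_s$. Then
there is an isomorphism of bigraded algebras
\[
H^{*,*}_{\db}(\tilde\Gamma\backslash G)\cong H^{*,*}_{\db}(\breve\g,J).
\]
Moreover:
\begin{enumerate}
\item if $\g$ is completely solvable, so is $\breve\g$;
\item if $J$ is abelian on $\g$, it is abelian on $\breve\g$;
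\item if $(\g,J)$ is a complex Lie algebra, so is $(\breve\g,J)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{modif} and \eqref{coarse}, the Dolbeault complex of $\breve\g$ is
\[
\bigoplus_\nu\big(\Lambda(\nu),\db_{\pi(\nu)}\big).
\]
By Lemma \ref{cartan} the summands with $\pi(\nu)\ne\nu$ are acyclic. The
remaining ones are those with $\nu\in\tilde L$, and
$\omega\mapsto\chi_\nu\omega$ identifies their sum with the DBA
$B_{\tilde\Gamma}$. Theorem \ref{finite} now gives the isomorphism.

Assertion (1) is part of Lemma \ref{modif}. The hypothesis of (2) says that $\db$
vanishes on $\Lambda^{0,1}$, and that of (3) says that it vanishes on
$\Lambda^{1,0}$. In either case every $\cL_Z$ vanishes on the space in question.
This space thus lies in $\Lambda(0)$, where $\db^\theta=\db$. So $\db^\theta$
vanishes on it too.
\end{proof}

If $G$ is a complex Lie group, then $\fn$ is a complex subalgebra, and $\Ad$ and
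$\Ad_s$ commute with $J$. The fibre has good Dolbeault cohomology by Sakane's
theorem \cite{Sakane}. Assertion (3) then gives \cite[Corollary 6.7]{CFK}.

\begin{cor}
If $G$ is a complex Lie group, there are a finite index subgroup
$\tilde\Gamma\subset\Gamma$ and a complex Lie algebra $\breve\g$ such that
\[
H^{p,q}_{\db}(\tilde\Gamma\backslash G)\cong
{\bigwedge}^p(\breve\g^{1,0})^*\otimes H^q(\breve\g^{0,1}).
\]
\end{cor}

\begin{ex}[Nakamura manifold \cite{Nakamura}]\label{naka}
Let $G=\C\ltimes\C^2$, where $z\in\C$ acts by ${\rm diag}(e^z,e^{-z})$, and take a
lattice with $\Delta=a\Z+2\sqrt{-1}\,\tau\Z$, where $a$ is real and $e^{\sqrt{-1}\,\tau}=-1$.
There is a basis $x=dz,\,y_1,\,y_2$ of $\Lambda^{1,0}$ with
\[
dy_1=-x\wedge y_1,\qquad dy_2=x\wedge y_2 .
\]
The non-zero weights of $\g$ are $\pm x$ and $\pm\bar x$, and
$\chi_{\bar x}=e^{\bar z-z}$ is trivial on $\Gamma$. Hence we can take $m=1$, the
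map $\theta$ is the identity, and $\breve\g$ is abelian. We recover the Hodge
numbers $h^{p,q}=\binom3p\binom3q$ computed in \cite{Kas1}.
\end{ex}

\subsection{The commutation of $J$ with $\Ad_s$}\label{comm}
The proofs of the two main theorems are complete. We now examine the commutation
hypothesis, using a deformation of the last example (see \cite{Nakamura,AK} for
the deformations of this manifold).

\begin{ex}\label{naka2}
In Example \ref{naka}, take instead $x$, $\eta=y_1-\bar x$ and $y_2$ as
$(1,0)$-forms. Since $d\eta=-x\wedge\eta-x\wedge\bar x$, the new structure is
integrable. It agrees with the old one on $\fn$ and on $\fa$, so
Condition \ref{cond} holds. Now
\[
\db x=\db y_2=0,\qquad\db\eta=-x\wedge\bar x .
\]
Hence $\Lambda^{1,0}\subset\Lambda(0)$, and Theorem \ref{finite} gives $h^{1,0}=2$
for $\Gamma$ and for its finite index subgroups. On the other hand, for every
choice of $\fc$ the Lie algebra $\g^\theta$ is still abelian, so it has
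$h^{1,0}=3$. By Theorem \ref{main}, the new structure commutes with no choice of
$\Ad_s$.
\end{ex}

The difficulty comes from the holomorphic weights of $\fn^{1,0}$.

\begin{prop}\label{remove}
Suppose that Condition \ref{cond} holds and that $\lambda''\neq0$ for every
non-zero weight $\lambda$ of $\fc$ on $\fn^{1,0}$. Then there is a left-invariant
complex structure $J_1$ that satisfies the hypotheses of Theorem \ref{main} and
has the same Dolbeault cohomology as $J$ on $\tilde\Gamma\backslash G$. If $J$ is
abelian, so is $J_1$.
\end{prop}

\begin{proof}
Let $\fk\subset\g_\C$ be the subalgebra of the elements that normalize $\fn^{0,1}$
and project into $\fa^{0,1}$. It contains $\g^{0,1}$. By Condition \ref{cond} it
is $\fc$-stable, and $\fk\cap\fc_\C$ maps onto $\fa^{0,1}$. Put
$\fr=\fk/\fn^{0,1}$. The non-zero weights $\lambda$ of $\fc$ on $\fr$ occur in
$\fn^{1,0}$, so we can choose a point of $\fa^{0,1}$ at which none of them
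vanishes. By Lie's theorem, every lift of this point to $\fr$ is a regular
element. Its generalized null space is therefore a Cartan subalgebra of $\fr$.

For a lift in $\fk\cap\fc_\C$ this subalgebra is the image of $\fk\cap\fc_\C$. For
a lift in $\g^{0,1}$ it contains the abelian algebra $\g^{0,1}/\fn^{0,1}$. Any two
Cartan subalgebras of the solvable algebra $\fr$ are conjugate under
$e^{\ad[\fr,\fr]}$ \cite[\S3]{Bourbaki}. So there is $\sigma=e^{\ad_U}$, with
$U\in\fk\cap\fn_\C$, such that
\[
\fq=\sigma(\g^{0,1})\subset\fc_\C+\fn^{0,1}.
\]
The automorphism $\sigma$ preserves $\fn^{0,1}$ and is trivial on $\fa_\C$. Thus
$\fq\cap\fn_\C=\fn^{0,1}$ and $\fq$ maps onto $\fa^{0,1}$. It follows that $\fq$
is the $(0,1)$-algebra of a complex structure $J_1$ that agrees with $J$ on $\fn$
and on $\fa$, and that is abelian if $J$ is. Since
$\fq=(\fq\cap\fc_\C)+\fn^{0,1}$ is $\Ad_s$-stable, $J_1$ commutes with $\Ad_s$.

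Finally $1\otimes\sigma^*$ commutes with $d$ on $C^\infty(T)\otimes\Lambda$,
because $\sigma^*$ fixes $\fa_\C^*$. It maps the ideal generated by the
$(1,0)$-forms of $J_1$ onto the corresponding ideal for $J$. The Dolbeault complex
is the graded complex associated with the powers of this ideal. So the two
structures have the same Dolbeault cohomology, by Proposition \ref{fibre}, and the
same argument applies to $\tilde\Gamma$.
\end{proof}

The hypothesis on the weights holds if $\g$ is completely solvable, since the
weights are then real. It also holds if $J$ is abelian, since the weights of
$\fn^{1,0}$ then vanish on $\g^{1,0}$, that is, $\lambda=\lambda''$. In these two
cases Condition \ref{cond} alone gives all the conclusions of
\cite[Theorem 6.4]{CFK}.

Suppose instead that $\fn^{1,0}$ has a non-zero holomorphic weight and that $J$
does not commute with $\Ad_s$. This lies outside the standing assumption of
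\cite{CFK}. Theorem \ref{finite} still holds, but we do not know whether some
other Lie algebra always has the right Dolbeault cohomology.

\section{de Rham cohomology}

Here no complex structure is given. In the proofs of Proposition \ref{fibre},
Lemma \ref{cartan} and Theorem \ref{finite}, replace $\db$ by $d$, $\fh$ by
$\fc_\C$, $V$ by $\fa_\C^*$ and $\chi_\xi$ by $e^\xi$. Then
$\Lambda(\lambda)=\Lambda_\lambda$, and
$L=\{\xi\ \vert\ e^\xi\vert_\Gamma=1\}$ is a lattice in $\sqrt{-1}\,\fa^*$.
Condition \ref{cond} is replaced by Nomizu's theorem
$H^*(F,\C)\cong H^*(\fn_\C)$. The proofs are otherwise unchanged, and they give
Kasuya's theorem \cite{Kas} that
\[
A_\Gamma=\bigoplus_{\lambda\in L}e^\lambda\Lambda_\lambda
\]
computes $H^*(M,\C)$.

\begin{theorem}\label{derham}
Suppose that, for every $\lambda$ with $\Lambda_\lambda\neq0$, we have
$\theta(\lambda)=\lambda$ if and only if $\lambda\in L$. Then
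$H^*(M,\C)\cong H^*(\g^\theta_\C)$. Such a map $\theta$ exists after $\Gamma$ is
replaced by a finite index subgroup.
\end{theorem}

\begin{proof}
By Lemma \ref{cartan}, the summand
$(\Lambda_\lambda,d+\theta(\lambda)\wedge)$ of $(\Lambda,d^\theta)$ is acyclic
unless $\theta(\lambda)=\lambda$. The remaining summands form a complex isomorphic
to $A_\Gamma$. For the last assertion, take a $\Q$-linear projection
$\pi:\sqrt{-1}\,\fa^*\to\Q L$, put
$\theta(\lambda)=\pi\big(\frac12(\lambda-\bar\lambda)\big)$, and choose
$\tilde\Gamma$ as before.
\end{proof}

\begin{rem}
This contains \cite[Theorem 3.3]{CFK}. The representation $\pi_S$ defining the
$S$-modification $\g^S$ acts on $\g_\lambda$ by a character $e^{\theta(\lambda)}$,
where $\theta$ is additive and commutes with conjugation. The invariant forms of
$\g^S$ are $\bigoplus e^{\theta(\lambda)}\Lambda_\lambda$, so
$\g^S\cong\g^\theta$. The hypothesis $\pi_S(\Gamma)=1$ says that $\theta$ takes
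values in $L$. The hypothesis $A_\Gamma\subset\bigwedge(\g^S)^*_\C$ says that
$\theta(\lambda)=\lambda$ whenever $\lambda\in L$ and $\Lambda_\lambda\neq0$.
\end{rem}

\end{document}
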